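\documentclass[11pt]{article}

\usepackage{times,fullpage,amsmath,amssymb,amsthm,booktabs}
\usepackage[ruled,vlined,linesnumbered]{algorithm2e}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}{Definition}

\newcommand{\E}{\mathbf{E}}
\renewcommand{\Pr}{\mathbf{Pr}}
\newcommand{\eps}{\epsilon}
\newcommand{\DI}{\mathrm{DI}}
\newcommand{\KL}{\mathrm{KL}}
\newcommand{\TV}{\mathrm{TV}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\sA}{\mathsf{A}}
\newcommand{\sB}{\mathsf{B}}
\newcommand{\head}[1]{\par\vspace{2mm}\noindent{\bf #1\ }}

\begin{document}

\title{Optimal Space for Similarity Graph Statistics in Node-Arrival Streams}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine, up to constant factors, the space needed to $(1+\eps)$-approximate the diversity index and the degree moments of a similarity graph in a node-arrival stream, for every constant number of passes. With three or more passes, the diversity index takes $\Theta(\min\{n,\sqrt n/\eps\})$ words, and the $p$-th degree moment takes $\Theta(\min\{n,\eps^{-2/(p+1)}n^{p/(p+1)}\})$ words. With two passes, the exponent of $1/\eps$ for degree moments is $\max\{2,p\}/(p+1)$, so a third pass helps exactly when $p>2$. These results improve both the known algorithms and the known lower bounds, and answer a question of Liu and Zhang.
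\end{abstract}

\section{Introduction}
\label{sec:intro}

When the items of a stream are texts or images, two of them can carry nearly the same content without being equal, and exact frequencies say little about the data. Liu and Zhang~\cite{LZ26} proposed to replace the frequency of an item by its total similarity to all items. This is its degree in a similarity graph that is never written down. They gave sublinear-space algorithms for basic statistics of this graph, and lower bounds with the same power of the stream length. Their bounds differ by a polynomial in the accuracy parameter, and they asked whether this gap can be closed. We study the full question:
\begin{quote}
\emph{How much space does it take to estimate a statistic of an implicit similarity graph to a given accuracy, in a given number of passes?}
\end{quote}

The input is a stream $\sigma=(\sigma_1,\dots,\sigma_n)\in U^n$. A known symmetric function $f:U\times U\to[0,1]$, with $f(x,x)=1$, measures similarity. Write $f_{ij}=f(\sigma_i,\sigma_j)$. Node $j\in[n]$ has degree $d_j=\sum_{i\in[n]}f_{ij}\in[1,n]$. For real $p\ne0$, put
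\[
M_p=\sum_{j\in[n]}d_j^{\,p}.
\]
This covers both estimation problems of~\cite{LZ26}:
\begin{enumerate}
\item The \emph{degree moments} $M_p$ with $p>0$, which generalize the frequency moments $F_{p+1}$.
\item The \emph{diversity index} $\DI=M_{-1}$, which generalizes the number of distinct elements.
\end{enumerate}

\head{The Computational Model.}
An algorithm reads the items one at a time, in the same arbitrary order in each pass. Edges are not part of the input. To learn $f_{ij}$, the algorithm evaluates $f$ on two items that it currently holds. Our lower bounds put no restriction on how the memory is used.

\head{Notation and Conventions.}
The exponent $p$ is fixed, and hidden constants may depend on it. A \emph{$(1+\eps,\delta)$-approximation} of $M$ lies in $[(1-\eps)M,(1+\eps)M]$ with probability at least $1-\delta$. Throughout, $\eps\in(0,0.9)$, and $\eps$ may depend on $n$.

A word has $w\ge\log_2 n$ bits. As in~\cite{LZ26}, the upper bounds charge $O(1)$ words for an item, a similarity value or a number. A lower bound of $\Omega(s)$ words means that, for every such $w$, there is a Boolean similarity function on $O(w)$-bit items for which $\Omega(sw)$ bits are necessary. Upper and lower bounds are thus in the same unit.

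\head{Our Results.}
Section~\ref{sec:algo} gives two $(1+\eps,0.01)$-approximation algorithms.
\begin{itemize}
\item For every $p\neq0$, three passes and $O(\min\{n,\eps^{-2/(|p|+1)}n^{|p|/(|p|+1)}\})$ words suffice for $M_p$ (Theorem~\ref{thm:three}). For $\DI$ this is $O(\min\{n,\sqrt n/\eps\})$.
\item For every $p>0$, two passes and $O(\min\{n,\eps^{-\max\{2,p\}/(p+1)}n^{p/(p+1)}\})$ words suffice for $M_p$ (Theorem~\ref{thm:two}).
\end{itemize}
Section~\ref{sec:lb} shows that both are optimal, even if the failure probability is $0.49$.
\begin{itemize}
\item No constant number of passes improves on the three-pass bound (Theorem~\ref{thm:multi-lb}).
\item No two-pass algorithm improves on the two-pass bound (Theorem~\ref{thm:two-lb}).
\item In the remaining cases, namely $M_p$ with $p>0$ in one pass and $\DI$ in at most two, $\Omega(n)$ words are necessary (Theorems~\ref{thm:one-lb} and~\ref{thm:DI-two}). Here $\Omega(n)$ bits was known~\cite{LZ26,Zha26a}, and only the factor $w$ is new.
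\end{itemize}

Table~\ref{tab:summary} lists the resulting bounds. The change at $p=2$ is invisible at constant accuracy. At higher accuracy it is polynomial: estimating $M_3$ with $\eps=n^{-1/3}$ takes $\Theta(n)$ words in two passes and $\Theta(n^{11/12})$ words in three. As usual, the failure probability of our algorithms can be reduced to $\delta$ at the cost of a factor $O(\log(1/\delta))$ in space.

\begin{table}[t]
\centering
\renewcommand{\arraystretch}{1.35}
\begin{tabular}{@{}lllll@{}}
\toprule
Problem & Passes & Previous upper bound & Previous lower bound & This paper\\[-1.5mm]
 & & (words) & (bits) & (words)\\
\midrule
$\DI$ & $1,2$ & $O(n)$ & $\Omega(n)$ & $\Theta(n)$\\
$\DI$ & $\ge3$ & $O(\eps^{-2}\sqrt n\log n)$ & $\Omega(\sqrt{n/\eps})$ & $\Theta(\sqrt n/\eps)$\\
\midrule
$M_p$, $p>0$ & $1$ & $O(n)$ & $\Omega(n)$ & $\Theta(n)$\\
$M_p$, $p>0$ & $2$ & $O(\eps^{-2}n^{\frac p{p+1}}\log n)$ & $\Omega(\eps^{-\frac1{p+1}}n^{\frac p{p+1}})$ & $\Theta(\eps^{-\frac{\max\{2,p\}}{p+1}}n^{\frac p{p+1}})$\\
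$M_p$, $p>0$ & $\ge3$ & $O(\eps^{-2}n^{\frac p{p+1}}\log n)$ & $\Omega(\eps^{-\frac1{p+1}}n^{\frac p{p+1}})$ & $\Theta(\eps^{-\frac2{p+1}}n^{\frac p{p+1}})$\\
\bottomrule
\end{tabular}
\caption{Space for a $(1+\eps)$-approximation in a constant number of passes. Every entry is capped at $n$. The previous bounds are from~\cite{LZ26}, except for the two-pass lower bound for $\DI$~\cite{Zha26a}.}
\label{tab:summary}
\end{table}

\subsection{Related Work}

\noindent{\bf Similarity Graph Statistics.\ }
The closest work is~\cite{LZ26}. We use its idea of estimating degrees from a random witness set, and our hard graphs are built from the same kind of bipartite blocks. Zhang~\cite{Zha26a} subsequently proved the two-pass lower bound for $\DI$. He also gave perfect samplers for the two sampling problems of~\cite{LZ26}, which removes $\eps$ from those problems. Neither paper determines the dependence on $\eps$ for estimation. One-pass algorithms are known for cosine similarity~\cite{Zha26b} and for the Gaussian kernel~\cite{Zha26c}; they rely on the structure of those functions.

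\head{Communication Lower Bounds.}
Factors of $\eps^{-2}$ in streaming lower bounds usually come from the Gap-Hamming problem~\cite{CR12}, sometimes composed with set disjointness~\cite{WZ12}. Sawettamalya and Yu~\cite{SY26} recently proved a general composition theorem for gap-majority. Our Lemma~\ref{lem:corr} is a statement of the same kind for disjointness. We give a short direct proof, which combines the method of Hadar, Liu, Polyanskiy and Shayevitz~\cite{HLPS19} with the conditioning technique of Bar-Yossef, Jayram, Kumar and Sivakumar~\cite{BJKS04}.

Our two-pass lower bound uses the three-segment layout of Zhang's two-step indexing problem~\cite{Zha26a}. His instances allow many edges between the first two segments. For $p>0$ those edges would swamp the signal, so we need a version with a disjointness promise. Its proof turns partial knowledge of an intersection into a protocol for disjointness, a step that also appears, in a different form, in~\cite{ACK19}.

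\head{Other Related Work.}
Sampling with unequal probabilities and then reweighting is classical~\cite{HH43}. Counting only the part of the stream that follows a sampled item goes back to~\cite{AMS99}. Gopalan et al.~\cite{GMRSW25} reduce the cost of estimating $\E f(x,y)$, for distributions held by two parties, from quadratic to linear in $1/\eps$. This parallels our bound for $M_1$, but concerns additive error and communication.

\section{Algorithms}
\label{sec:algo}

We first assume that $n$ is known, and drop this assumption in Section~\ref{sec:unknown}. Split each degree into a \emph{backward} and a \emph{forward} part:
\[
b_j=\sum_{i<j}f_{ij},\qquad g_j=\sum_{i\ge j}f_{ij}\ge1,\qquad d_j=b_j+g_j .
\]
Both algorithms use the following two tools.

The first is a \emph{witness set} $S$, which contains each node independently with probability $1/\tau$, for a parameter $\tau\ge1$. The algorithms give up if $|S|$ exceeds $1000n/\tau$. This has probability at most $0.001$, which we add to the failure probability and otherwise ignore. Define
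\[
\hat d_j=\tau\Big(1+\sum_{i\in S}f_{ij}\Big),\qquad
\hat b_j=\tau\Big(1+\sum_{i\in S,\ i<j}f_{ij}\Big).
\]
We can compute $\hat b_j$ when $j$ arrives in the first pass, and $\hat d_j$ when it arrives in the second.

\begin{lemma}
\label{lem:moments}
For every fixed real $\alpha$, we have $\E[\hat d_j^{\,\alpha}]=O((\tau+d_j)^\alpha)$ and $\E[\hat b_j^{\,\alpha}]=O((\tau+b_j)^\alpha)$.
\end{lemma}

\begin{proof}
Let $Y$ be a sum of independent $[0,1]$-valued variables, with $\E Y=\lambda$. It suffices to show that $\E(1+Y)^\alpha=O((1+\lambda)^\alpha)$. For $\theta=1/(1+\lambda)$ we have $\E e^{\theta Y}\le\exp((e^\theta-1)\lambda)\le e^2$. So all positive moments of $(1+Y)/(1+\lambda)$ are bounded, which settles $\alpha\ge0$. For $\alpha<0$, the Chernoff bound $\Pr[Y\le\lambda/2]\le e^{-\lambda/8}$ gives $\E(1+Y)^\alpha\le(1+\lambda/2)^\alpha+e^{-\lambda/8}=O((1+\lambda)^\alpha)$.
\end{proof}

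The second tool is a \emph{weighted reservoir} with $t$ slots. When node $j$ is offered with weight $a_j>0$, each slot independently replaces its content by $(j,\sigma_j,a_j)$ with probability $a_j/(a_1+\dots+a_j)$. At the end of the pass the slots hold independent nodes $j_1,\dots,j_t$, each equal to $j$ with probability $a_j/A$, where $A=\sum_ja_j$. The reservoir's \emph{estimate} of a sum $\sum_jx_j$ is $\frac At\sum_{l=1}^t x_{j_l}/a_{j_l}$.

\begin{lemma}
\label{lem:reservoir}
Let $x_1,\dots,x_n$ be fixed. Let the weights be random and independent of the reservoir's coins, with $\E A\le\alpha$ and $\E\sum_jx_j^2/a_j\le\beta$. If $t\ge10^9\alpha\beta/\xi^2$, then the estimate is within $\xi$ of $\sum_jx_j$ with probability at least $0.997$.
\end{lemma}

\begin{proof}
Given the weights, the estimate is unbiased and has variance at most $\frac At\sum_jx_j^2/a_j$. By two applications of Markov's inequality, this is at most $10^6\alpha\beta/t\le10^{-3}\xi^2$ with probability at least $0.998$. Chebyshev's inequality finishes the proof.
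\end{proof}

Below, $K$ is a sufficiently large constant depending on $p$.

\subsection{Diversity Index and Degree Moments in Three Passes}

\begin{algorithm}[t]
\caption{Three-pass estimation of $M_p$, $p\ne0$}
\label{alg:three}
\DontPrintSemicolon
$\tau\gets(\eps^2n)^{1/(|p|+1)}$; if $\tau\le1$, store the stream and answer exactly\;
\textbf{Pass 1:} draw the witness set $S$\;
\textbf{Pass 2:} offer each node $j$, with weight $\hat d_j^{\,p}$, to a reservoir with $\lceil Kn/\tau\rceil$ slots\;
\textbf{Pass 3:} compute $d_j$ exactly for each node in the reservoir\;
\Return the reservoir's estimate of $\sum_jd_j^{\,p}$\;
\end{algorithm}

\noindent{\bf The Ideas and Algorithm Descriptions.\ }
The algorithms of~\cite{LZ26} add up estimated degrees of high-degree nodes. Each such estimate must be accurate to within $1\pm\eps$, which inflates the witness set by a factor $\eps^{-2}\log n$. Algorithm~\ref{alg:three} uses the estimates only to decide which nodes to sample, so they need only be right up to constant factors, on average. Degrees below $\tau$ cannot be told apart, and this costs a factor $\tau^{|p|}$ in the variance. We choose $\tau$ to balance the $n/\tau$ witnesses against the $\tau^{|p|}/\eps^2$ samples.

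\head{The Analysis.}
\begin{theorem}
\label{thm:three}
For every $p\ne0$, Algorithm~\ref{alg:three} computes a $(1+\eps,0.01)$-approximation of $M_p$ in three passes and $O(\min\{n,\eps^{-2/(|p|+1)}n^{|p|/(|p|+1)}\})$ words. In particular, it approximates $\DI$ in $O(\min\{n,\sqrt n/\eps\})$ words.
\end{theorem}

\begin{proof}
Assume $\tau>1$. The space is $O(n/\tau)$, which is the stated bound. Since $d_j,\tau\ge1$, we have $d_j\le\tau+d_j\le2\tau d_j$. Lemma~\ref{lem:moments} therefore gives
\begin{equation}
\label{eq:three}
\begin{aligned}
\E\sum_j\hat d_j^{\,p}&=O\Big(\sum_j(\tau+d_j)^p\Big)=O\big(\tau^{\max\{p,0\}}M_p\big),\\
\E\sum_j\frac{d_j^{\,2p}}{\hat d_j^{\,p}}&=O\Big(\sum_j\frac{d_j^{\,2p}}{(\tau+d_j)^{p}}\Big)=O\big(\tau^{\max\{-p,0\}}M_p\big).
\end{aligned}
\end{equation}
The product of these bounds is $O(\tau^{|p|}M_p^2)$. By Lemma~\ref{lem:reservoir} with $\xi=\eps M_p$, it suffices to have $O(\tau^{|p|}/\eps^2)=O(n/\tau)$ slots. The failure probability is at most $0.004$.
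\end{proof}

\subsection{Degree Moments in Two Passes}

Let $p>0$, $r=\max\{2,p\}$ and $c=\max\{1,p\}$. Define the \emph{correction} of node $j$ by
\[
x_j=\begin{cases}d_j^{\,p}-g_j^{\,p}&\text{if } b_j\ge\eps d_j/(3c),\\0&\text{otherwise.}\end{cases}
\]

\begin{algorithm}[t]
\caption{Two-pass estimation of $M_p$, $p>0$}
\label{alg:two}
\DontPrintSemicolon
$\tau\gets(\eps^rn)^{1/(p+1)}$; if $\tau\le1$, store the stream and answer exactly\;
create reservoirs $R_1$ and $R_2$, each with $\lceil Kn/\tau\rceil$ slots\;
\textbf{Pass 1:} \ForEach{arriving node $j$}{
offer $j$ to $R_1$ with weight $\hat b_j^{\,p}$\;
add $j$ to $S$ with probability $1/\tau$\;
}
\textbf{Pass 2:} \ForEach{arriving node $i$}{
for each node $j$ in $R_1$, add $f_{ij}$ to its counter for $b_j$ if $i<j$, and for $g_j$ otherwise\;
offer $i$ to $R_2$ with weight $\hat d_i^{\,p}$, and reset the counter of each slot that accepts it\;
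for each slot of $R_2$, holding node $j$, add $f_{ij}$ to its counter for $g_j$\;
}
\Return ($R_2$'s estimate of $\sum_jg_j^{\,p}$) $+$ ($R_1$'s estimate of $\sum_jx_j$)\;
\end{algorithm}

\noindent{\bf The Ideas and Algorithm Descriptions.\ }
Without a third pass we cannot learn the degree of a node sampled in the second pass. We can, however, learn its forward degree. So $\sum_jg_j^{\,p}$ can be estimated as before. The remainder $\sum_j(d_j^{\,p}-g_j^{\,p})$ is due to backward edges, and these are visible during the \emph{first} pass. Algorithm~\ref{alg:two} therefore draws a second sample in the first pass, weighted by estimated backward degrees, and computes the corrections of those nodes exactly.

The difficulty is a node whose backward degree is small compared with its degree: it is rarely sampled, yet its correction can be large. For $p\le2$ this does no harm. For $p>2$ we drop the corrections of relative size $O(\eps)$, and the rest increase the variance by a factor $O(\eps^{2-p})$. Theorem~\ref{thm:two-lb} shows that the resulting cost is unavoidable.

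\head{The Analysis.}
\begin{theorem}
\label{thm:two}
For every $p>0$, Algorithm~\ref{alg:two} computes a $(1+\eps,0.01)$-approximation of $M_p$ in two passes and $O(\min\{n,\eps^{-\max\{2,p\}/(p+1)}n^{p/(p+1)}\})$ words.
\end{theorem}

The proof rests on two deterministic properties of the corrections.

\begin{lemma}
\label{lem:correction}
We have $0\le M_p-\sum_j(g_j^{\,p}+x_j)\le\eps M_p/3$. Moreover, $x_j^2=O(\eps^{2-r}d_j^{\,p}b_j^{\,p})$ for every $j$.
\end{lemma}

\begin{proof}
For $y\in[0,1]$ we have $1-y^p\le c(1-y)$. Taking $y=g_j/d_j$ gives
\[
0\le d_j^{\,p}-g_j^{\,p}\le c\,d_j^{\,p}\cdot b_j/d_j .
\]
If $b_j<\eps d_j/(3c)$, the right side is at most $\eps d_j^{\,p}/3$, which proves the first claim. Otherwise $x_j^2\le c^2d_j^{\,p}b_j^{\,p}(b_j/d_j)^{2-p}$. The last factor is at most $1$ when $p\le2$, and at most $(\eps/(3c))^{2-p}$ when $p>2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:two}]
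Assume $\tau>1$. The space is $O(n/\tau)$, and $n/\tau=\tau^p\eps^{-r}$. At the end of the second pass we know $x_j$ for each node in $R_1$ and $g_j$ for each node in $R_2$, so both estimates can be computed.

Since $g_j\le d_j$, the bounds~\eqref{eq:three} apply to $R_2$. By Lemma~\ref{lem:reservoir}, $O(\tau^p\eps^{-2})=O(n/\tau)$ slots give error at most $\eps M_p/3$. For $R_1$, Lemmas~\ref{lem:moments} and~\ref{lem:correction} give
\begin{equation}
\label{eq:two}
\E\sum_j\hat b_j^{\,p}=O(\tau^pM_p),\qquad
\E\sum_j\frac{x_j^2}{\hat b_j^{\,p}}
=O\Big(\eps^{2-r}\sum_j\frac{d_j^{\,p}b_j^{\,p}}{(\tau+b_j)^p}\Big)=O(\eps^{2-r}M_p).
\end{equation}
So $O(\tau^p\eps^{-r})=O(n/\tau)$ slots give error at most $\eps M_p/3$ here too. With the first claim of Lemma~\ref{lem:correction}, the total error is at most $\eps M_p$. The failure probability is at most $0.007$.
\end{proof}

\subsection{Streams of Unknown Length}
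\label{sec:unknown}

Only the first pass needs to change. Let $r=2$ for Algorithm~\ref{alg:three}, and let $\tau_j=\max\{1,(\eps^rj)^{1/(|p|+1)}\}$. Both $\tau_j$ and $j/\tau_j$ are nondecreasing, and $j/\tau_j\ge j^{|p|/(|p|+1)}$. Give each node a uniform rank in $[0,1]$. At time $j$, keep the set $S_j$ of nodes so far whose rank is at most $1/\tau_j$. Then $S_n$ is a witness set with parameter $\tau_n$. If $\tau_n=1$, it is the whole stream and we answer exactly.

In Algorithm~\ref{alg:two} we also replace $R_1$. Put
\[
y_j=\Big(1+\sum_{i\in S_j,\ i<j}f_{ij}\Big)^p,\qquad a_j=\tau_j^py_j,\qquad V_j=y_1+\dots+y_j .
\]
Give each node a second independent rank, and keep node $i$ at time $j\ge i$ as long as this rank is at most $K\eps^{-r}a_i/V_j$. Given the first ranks, the expected number of nodes kept at time $j$ is at most $\min\{j,K\eps^{-r}\tau_j^p\}\le Kj/\tau_j$. Node $j$ survives with probability $\pi_j=\min\{1,K\eps^{-r}a_j/V_n\}$. The sum of $x_j/\pi_j$ over the survivors is an unbiased estimate of $\sum_jx_j$, with variance at most $(\eps^rV_n/K)\sum_jx_j^2/a_j$. Lemma~\ref{lem:moments} and $1+b_j\le d_j$ give $\E V_n=O(M_p)$. As in~\eqref{eq:two}, $\E\sum_jx_j^2/a_j=O(\eps^{2-r}M_p)$. The proof of Lemma~\ref{lem:reservoir} now applies unchanged.

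Finally, give up if either set exceeds $6Kj/\tau_j$ nodes at some time $j$. By a Chernoff bound, this has probability at most $2\sum_j2^{-6Kj/\tau_j}\le0.001$ for large $K$. Hence Theorems~\ref{thm:three} and~\ref{thm:two} hold without knowledge of $n$.

\section{Lower Bounds}
\label{sec:lb}

In this section $n$, and hence $w$, is sufficiently large. A median of $O(1)$ independent copies reduces the failure probability from $0.49$ to any positive constant, and we use this freely. In all reductions, the coins of the streaming algorithm are public. Information is measured in nats. We use the following standard results.

\begin{lemma}[Indexing~\cite{KNR99}]
\label{lem:index}
Suppose Alice holds $X\in\{0,1\}^N$ and Bob holds $i\in[N]$. If Bob outputs $X_i$ with error at most $1/3$ after a single message from Alice, then the message has $\Omega(N)$ bits.
\end{lemma}

\begin{lemma}[Unique disjointness~\cite{Raz92,BJKS04}]
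\label{lem:disj}
There is a constant $c_0\in(0,1]$ with the following property. Every public-coin protocol that distinguishes $|X\cap Y|=0$ from $|X\cap Y|=1$ with error at most $1/3$, for $X,Y\subseteq[N]$, communicates at least $c_0N$ bits.
\end{lemma}

\begin{lemma}[Leftover hash lemma~\cite{HILL99}]
\label{lem:lhl}
Let $h$ be a random function with range $R$ such that $\Pr[h(x)=h(x')]\le1/|R|$ for all $x\ne x'$. Let $L$ be independent of $h$ and take no value with probability more than $q$. Then $(h,h(L))$ is within total variation distance $\frac12\sqrt{q|R|}$ of $(h,y)$, where $y$ is uniform in $R$ and independent of $h$.
\end{lemma}

Our instances have parameters $k$ and $t$. We set $N=kw$ and cut $X,Y\in\{0,1\}^N$, viewed also as sets, into $k$ \emph{blocks} $X^v,Y^v\in\{0,1\}^w$. Block $v$ is \emph{hit} if $X^v$ and $Y^v$ intersect. For each block, Alice creates $t$ items $(\sA,v,X^v)$. Except in Section~\ref{sec:one}, Bob creates $t$ items $(\sB,v,Y^v)$. Every item also carries its position in the stream, so all items are distinct and have $O(w)$ bits. Distinct items have similarity $0$ unless we declare them \emph{adjacent}, in which case they have similarity $1$. Adjacency will always be determined by the two items alone.

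\subsection{One-Pass Streaming Algorithms}
\label{sec:one}

The following is the construction of~\cite{LZ26} with $w$ input bits packed into each item.

\begin{theorem}
\label{thm:one-lb}
For $p>0$, every one-pass $(1+\eps,0.49)$-approximation algorithm for $M_p$ uses $\Omega(n)$ words.
\end{theorem}

\begin{proof}
Let $t=\lceil40^{1/p}\rceil$ and $k=\lfloor n/(2t)\rfloor$. After Alice's items, Bob fills the stream with at least $n/2$ items holding his index $i\in[N]$. They are adjacent to Alice's items for the block containing $i$ if and only if $X_i=1$. If $X_i=0$, then $M_p=n$. Otherwise $M_p\ge(n/2)t^p\ge20n$. Since $(1+\eps)/(1-\eps)<19$, the estimate determines $X_i$. Lemma~\ref{lem:index} gives $\Omega(kw)=\Omega(nw)$ bits.
\end{proof}

\subsection{Multi-Pass Streaming Algorithms}

\begin{theorem}
\label{thm:multi-lb}
For $p\ne0$, every $O(1)$-pass $(1+\eps,0.49)$-approximation algorithm for $M_p$ uses $\Omega(\min\{n,\eps^{-2/(|p|+1)}n^{|p|/(|p|+1)}\})$ words. For $\DI$ this is $\Omega(\min\{n,\sqrt n/\eps\})$.
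\end{theorem}

The instances of~\cite{LZ26} ask whether any block is hit. Ours have about $\eps^{-2}$ hit blocks, and the algorithm must count them to within about one standard deviation. We first show that this is hard.

\begin{definition}
For $0<\gamma\le1/4$ and $0\le\eta\le1/2$, the distribution $\mu_\eta$ of $(D_1,X_1,Y_1)$ is as follows. The switch $D_1$ is uniform in $\{\sA,\sB\}$. Given $D_1=\sA$, the bits satisfy
\[
\Pr[X_1=1]=\tfrac12,\qquad\Pr[Y_1=1]=\gamma,\qquad\Pr[X_1=Y_1=1]=\tfrac12\gamma(1+\eta).
\]
Given $D_1=\sB$, the roles of $X_1$ and $Y_1$ are exchanged.
\end{definition}

\begin{lemma}
\label{lem:corr}
Let $\Pi$ be the transcript of a deterministic $C$-bit protocol in which Alice holds $X\in\{0,1\}^N$ and Bob holds $Y\in\{0,1\}^N$. Let $P_\Pi$ and $Q_\Pi$ be its laws when $(D,X,Y)$ is drawn from $P=\mu_\eta^{\otimes N}$ and $Q=\mu_0^{\otimes N}$, respectively. Then
\[
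\KL(P_\Pi\|Q_\Pi)\le10\gamma\eta^2\sqrt{NC}.
\]
\end{lemma}

\begin{proof}
All mutual informations are under $P$. Given $D$, the law of $(X,Y)$ under $Q$ is the product of the marginals of $X$ and $Y$ under $P$. Let $J=I(X_1;Y_1\mid D_1)$. Bounding KL divergence by $\chi^2$ divergence gives $J\le\gamma\eta^2/(1-\gamma)\le2\gamma\eta^2$.

\emph{Step 1: reduction to single coordinates.} The chain rule gives
\[
NJ=\KL(P\|Q)=\KL(P_{D\Pi}\|Q_{D\Pi})+\E_P\,\KL(P_{XY|D\Pi}\|Q_{XY|D\Pi}).
\]
Each transcript corresponds to a rectangle of inputs, so $Q_{XY|D\Pi}$ is a product distribution. The divergence of a joint law from any product law is at least its mutual information. Hence the last term is at least $I(X;Y\mid D,\Pi)$. By the chain rule again,
\[
I(X;Y\mid D,\Pi)=\sum_iI(X_i;Y\mid D,\Pi,X_{<i})\ge\sum_iI(X_i;Y_i\mid D_i,T_i),
\]
where $T_i=(\Pi,D_{-i},X_{<i},Y_{>i})$. Therefore
\begin{equation}
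\label{eq:single}
\KL(P_\Pi\|Q_\Pi)\le\sum_i\big(J-I(X_i;Y_i\mid D_i,T_i)\big).
\end{equation}

\emph{Step 2: one coordinate.} Fix $i$, and let $W_{xy}(\omega)=\Pr[T_i=\omega\mid X_i=x,Y_i=y]$. Conditioning further on $D_i$ does not change this probability. Given $(D_{-i},X_{<i},Y_{>i})$, the remaining inputs $X_{>i}$ and $Y_{<i}$ are independent. By the rectangle property, the $2\times2$ matrix $W(\omega)$ therefore has rank at most one. Put
\[
\kappa(\omega)=\min_{x,y}W_{xy}(\omega),\qquad
\Delta_i=\TV(W_{00},W_{10}),\qquad\Delta_i'=\TV(W_{00},W_{01}).
\]
If $W_{00}(\omega)>0$, rank one gives, at $\omega$,
\[
\kappa=W_{00}\min\Big\{1,\frac{W_{10}}{W_{00}}\Big\}\min\Big\{1,\frac{W_{01}}{W_{00}}\Big\}
\ge W_{00}-(W_{00}-W_{10})_+-(W_{00}-W_{01})_+ .
\]
The inequality between the two ends also holds if $W_{00}(\omega)=0$. So $\sum_\omega\kappa(\omega)\ge1-\Delta_i-\Delta_i'$.

Now condition on a value of $D_i$, and let $\mu$ be the law of $(X_i,Y_i)$. The function $\psi(a,b)=a\ln(a/b)-a+b$ is nonnegative and homogeneous of degree one. Fix $\omega$ with $\kappa(\omega)>0$. The matrix
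\[
\Pr[T_i=\omega]\,\Pr[X_i=x\mid T_i=\omega]\,\Pr[Y_i=y\mid T_i=\omega]
\]
is positive and has rank one. So it equals $W_{xy}(\omega)\nu_{xy}$ for some positive rank-one matrix $\nu$. It has the same total mass as the matrix $W_{xy}(\omega)\mu_{xy}$, and thus
\[
\Pr[T_i=\omega]\,I(X_i;Y_i\mid T_i=\omega)
=\sum_{x,y}W_{xy}(\omega)\,\psi(\mu_{xy},\nu_{xy})
\ge\kappa(\omega)\sum_{x,y}\psi(\mu_{xy},\nu_{xy}).
\]
Write $\nu=\lambda\bar\nu$, where $\bar\nu$ is a product distribution. The last sum equals $\KL(\mu\|\bar\nu)+\lambda-1-\ln\lambda$, which is at least $J$. Summing over $\omega$ and averaging over $D_i$, we obtain
\begin{equation}
\label{eq:drop}
I(X_i;Y_i\mid D_i,T_i)\ge J(1-\Delta_i-\Delta_i').
\end{equation}

\emph{Step 3: summation.} The event $\{D_i=\sA,Y_i=0\}$ has probability at least $3/8$. Given this event, $X_i=1$ with some probability $q\in[1/3,2/3]$. By Pinsker's inequality, the mutual information of $X_i$ and $T_i$ given this event is at least $2q(1-q)\Delta_i^2\ge\frac49\Delta_i^2$. Using the independence of the coordinates,
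\[
\Delta_i^2/6\le I(X_i;T_i\mid D_i,Y_i)=I(X_i;\Pi\mid D,X_{<i},Y_{\ge i})\le I(X_i;\Pi\mid D,X_{<i},Y).
\]
The right sides sum to $I(X;\Pi\mid D,Y)\le C$. Hence $\sum_i\Delta_i\le\sqrt{6NC}$. Exchanging the players and reversing the order of the coordinates gives the same bound for $\sum_i\Delta_i'$. By~\eqref{eq:single} and~\eqref{eq:drop}, $\KL(P_\Pi\|Q_\Pi)\le2J\sqrt{6NC}\le10\gamma\eta^2\sqrt{NC}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:multi-lb}]
Write $a=|p|$ and $c_1=1-2^{-a}$. For a value of $t$ chosen below, let $k=\lfloor n/(4t)\rfloor$. The stream consists of Alice's items, Bob's items, and at least $n/2$ padding items.
\begin{itemize}
\item If $p>0$, Alice's and Bob's items for a block are adjacent exactly when the block is hit. The padding items are isolated.
\item If $p<0$, they are adjacent exactly when the block is not hit. The padding items form a clique.
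\end{itemize}
If $Z$ blocks are hit, then $M_p=B+\Lambda Z$, where $B$ and $\Lambda$ do not depend on the input. For $p>0$ we have $B=n$ and $\Lambda=2t((t+1)^a-1)\ge2c_1t^{a+1}$. For $p<0$ we have $\Lambda=2t(1-(t+1)^{-a})\ge2c_1t$. Also $B\le nt^{-a}$, since all degrees are at least $t$ when $Z=0$. In both cases,
\begin{equation}
\label{eq:ratio}
B/\Lambda\le n/(2c_1t^{a+1}).
\end{equation}
An $O(1)$-pass algorithm with $s$ bits of memory yields a protocol with $C=O(s)$ bits whose estimate fails with probability at most $0.01$. Let $\eps_0=c_1/160$, and let $K_1$ be a large constant depending on $p$.

\emph{Case 1: $\sqrt{K_1/n}\le\eps\le\eps_0$.} Set
\[
\eta=80\eps/c_1\le1/2,\qquad m=(200/\eta)^2,\qquad t=\lceil(n/m)^{1/(a+1)}\rceil,\qquad\gamma=m/N.
\]
For large $K_1$ we have $n/m\ge64^{(a+1)/a}$, so $k\ge n/(8t)\ge\frac m{16}(n/m)^{a/(a+1)}\ge4m$. Thus $\gamma w\le1/4$.

Under $P$, the count $Z$ is binomial with $k$ trials and success probability $1-(1-\gamma(1+\eta)/2)^w$. Under $Q$ the same holds with $\eta=0$. In both cases its mean and variance are at most $m$. The derivative of $1-(1-x)^w$ on $[0,\gamma]$ is at least $3w/4$. So the two means differ by at least $\frac38\eta m=75\sqrt m$.

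With probability at least $0.99$, $Z$ is within $10\sqrt m\le m$ of its mean. Then~\eqref{eq:ratio} gives $M_p/\Lambda\le4m/c_1$. A correct estimate of $M_p$ thus determines $Z$ to within $4\eps m/c_1=10\sqrt m$. The protocol therefore distinguishes $P$ from $Q$ with error at most $0.02$ under each. Append its answer to the transcript, and fix the coins so that the two errors sum to at most $0.04$. By Pinsker's inequality and Lemma~\ref{lem:corr},
\[
1\le\KL(P_\Pi\|Q_\Pi)\le10\eta^2m\sqrt{C/N}=4\cdot10^5\sqrt{C/N}.
\]
Hence $s=\Omega(kw)$, and $k=\Omega(\eps^{-2/(a+1)}n^{a/(a+1)})$.

\emph{Case 2: $\eps<\sqrt{K_1/n}$.} The algorithm is also correct for accuracy $\sqrt{K_1/n}$, so Case~1 gives $s=\Omega(nw)$.

\emph{Case 3: $\eps>\eps_0$.} Take $t=\lceil(10n/c_1)^{1/(a+1)}\rceil$. By~\eqref{eq:ratio}, a single hit block raises $M_p$ from $B$ to at least $21B$. The protocol then solves unique disjointness, and Lemma~\ref{lem:disj} gives $s=\Omega(kw)=\Omega(n^{a/(a+1)}w)$.
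\end{proof}

\subsection{Two-Pass Streaming Algorithms}

\begin{theorem}
\label{thm:two-lb}
For $p>0$, every two-pass $(1+\eps,0.49)$-approximation algorithm for $M_p$ uses $\Omega(\min\{n,\eps^{-\max\{2,p\}/(p+1)}n^{p/(p+1)}\})$ words.
\end{theorem}

The hard instance has one group of nodes with a large forward degree, and a backward degree that is either zero or about an $\eps$ fraction of it. The forward neighbors come last, and they single out the only block that can be hit. We must ensure that they do not give this block away at the start of the second pass. They will therefore point to it only through a hash of a label that Bob holds.

Let $\mathbb F$ be the field with $2^{8w}$ elements, written as bit vectors in a fixed basis. For $\alpha,x\in\mathbb F$, let $h_\alpha(x)$ be the first $2w$ bits of $\alpha x$. For uniform $\alpha$, this function satisfies the hypothesis of Lemma~\ref{lem:lhl}.

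\begin{definition}[Hinted disjointness]
An input consists of $X,Y\in\{0,1\}^{kw}$, \emph{labels} $\ell=(\ell_1,\dots,\ell_k)\in\mathbb F^k$, and a \emph{hint} $z=(\alpha,y)\in\mathbb F\times\{0,1\}^{2w}$. The hint \emph{matches} block $v$ if $h_\alpha(\ell_v)=y$. Suppose it matches exactly one block. The input is \emph{negative} if $X\cap Y=\emptyset$, and \emph{positive} if $X\cap Y$ is a single coordinate in the matched block.
\end{definition}

\begin{lemma}
\label{lem:hint}
Let $k\le2^w$. Let $\sigma(X,Y,\ell,z)$ be a stream of three consecutive segments, determined by $X$, by $(Y,\ell)$ and by $z$, respectively. A two-pass algorithm that distinguishes positive from negative inputs with probability at least $0.51$ uses $\Omega(kw)$ bits.
\end{lemma}

\begin{proof}
Let $\delta=c_0/20$. Amplify the algorithm to an algorithm $\A$ with error at most $\delta$, which outputs $1$ on positive inputs. Suppose that $\A$ uses $s\le\delta^3kw$ bits. We derive a protocol for unique disjointness on $(X,Y)$ that contradicts Lemma~\ref{lem:disj}. Its public coins are the coins $\rho$ of $\A$ and a uniformly random hint $z=(\alpha,y)$.
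\begin{enumerate}
\item Alice runs $\A$ on the first segment and sends the state $\Pi_1$.
\item Bob draws $\ell$ uniformly, runs the second segment, and sends the state $\Pi_2$.
\item Alice runs the third segment, then the first segment of the second pass, and sends the state $\Pi_3$.
\item For each $v$, Bob draws $\ell^{(v)}$ uniformly from the label vectors that lead from $\Pi_1$ to $\Pi_2$ and for which $z$ matches block $v$. He finishes the second pass from $\Pi_3$, using $(Y,\ell^{(v)},z)$, and obtains an output $o_v$. If there is no such vector, he sets $o_v=0$.
\item Let $I_v=I(\ell_v;\Pi_2)$, computed over uniform $\ell$ for the actual values of $\rho$, $\Pi_1$ and $Y$. Call $v$ \emph{exposed} if $I_v>\delta^2w$. Bob forms the set $\mathcal C$ of blocks that are exposed or have $o_v=1$.
\item If $|\mathcal C|>12\delta k$, Bob answers ``intersecting''. Otherwise he sends $\mathcal C$ and his bits in those blocks. Alice answers ``intersecting'' if and only if one of these blocks is hit.
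\end{enumerate}
The cost is at most $3s+k+12\delta kw+2$, which is less than $c_0kw$ for large $w$. It remains to bound the error.

Fix $X$, $Y$ and $\rho$. The labels are independent, so $\sum_vI_v\le I(\ell;\Pi_2)\le s$. Hence at most $\delta k$ blocks are exposed. We claim that if $v$ is not exposed, then
\begin{equation}
\label{eq:hide}
\TV\big((\Pi_2,\alpha,y),\ (\Pi_2,\alpha,h_\alpha(\ell_v))\big)\le\delta .
\end{equation}
Let $q(x)=\Pr[\ell_v=x\mid\Pi_2]$, and call $x$ \emph{heavy} if $q(x)>2^{-4w}$. The variable $\iota=\ln(2^{8w}q(\ell_v))$ has mean $I_v$. Its negative part has mean at most $1$, because $u\ln(1/u)\le1$ on $[0,1]$. Since $\iota>2w$ whenever $\ell_v$ is heavy, this happens with probability at most $(I_v+1)/(2w)\le\delta/2$. Now fix $\Pi_2$, and let $\lambda>0$ be the total mass of the values that are not heavy. By Lemma~\ref{lem:lhl}, those values contribute at most $\lambda\cdot\frac12\sqrt{2^{2w}2^{-4w}/\lambda}\le2^{-w}$ to the distance. This proves~\eqref{eq:hide}.

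The bit $o_v$ is obtained from $(\Pi_2,\alpha,y)$ by a fixed randomized procedure. Suppose we apply this procedure to $(\Pi_2,\alpha,h_\alpha(\ell_v))$ instead. Then $\ell^{(v)}$ is drawn from the conditional law of $\ell$ given that triple. So the result is distributed as the output of $\A$ on
\[
\sigma_v^*=\sigma\big(X,Y,\ell,(\alpha,h_\alpha(\ell_v))\big),
\]
with $\ell$ and $\alpha$ uniform. By~\eqref{eq:hide}, for each $\rho$ for which $v$ is not exposed, the law of $o_v$ is within $\delta$ of the law of this output. The hint in $\sigma_v^*$ matches $v$, and it matches some other block with probability at most $2^{-8w}+k2^{-2w}\le\delta$.

Now average over $\rho$. If $X\cap Y=\emptyset$, then $\A$ outputs $1$ on $\sigma_v^*$ with probability at most $2\delta$. So each $v$ is unexposed with $o_v=1$ with probability at most $3\delta$, and $\E|\mathcal C|\le4\delta k$. The protocol errs only if $|\mathcal C|>12\delta k$, which has probability at most $1/3$. If $X\cap Y$ is a single coordinate in block $v$, the same reasoning gives $\Pr[v\notin\mathcal C]\le3\delta\le1/3$. The protocol is correct whenever $v\in\mathcal C$. This contradicts Lemma~\ref{lem:disj}.
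\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:two-lb}]
If $p\le2$ or $\eps>1/24$, the claim follows from Theorem~\ref{thm:multi-lb}. Otherwise let $\xi=12\eps\le1/2$. We may assume $\xi^pn\ge1$: if not, increase $\eps$ until $\xi^pn=1$, where the claimed bound is still $\Omega(n)$. Set
\[
t=\lceil(\xi^pn)^{1/(p+1)}\rceil,\qquad G=\lceil t/\xi\rceil,\qquad k=\lfloor n/(4t)\rfloor .
\]
Then $tG^p\ge n$ and $t+1\le G\le2t/\xi\le4n^{1/p}\le n/2$.

The first segment consists of Alice's items. The second consists of Bob's items, with the label $\ell_v$ appended to the items of block $v$. Alice's and Bob's items for a block are adjacent exactly when the block is hit. The third segment has $G-1$ items holding $z$, followed by isolated padding items. An item holding $z$ is adjacent to Bob's items in the blocks that $z$ matches.

On a negative input, Bob's $t$ items in the matched block have degree $G$. The items holding $z$ have degree $t+1$, and all others have degree $1$. So $M_p$ takes a fixed value $M^-$, and
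\[
M^-\le n+tG^p+G(t+1)^p\le n+tG^p+(t+1)G^p\le4tG^p .
\]
On a positive input, the degree of those $t$ items rises to $G+t$, and no degree falls. Since $p>2$,
\[
M_p-M^-\ge t\big((G+t)^p-G^p\big)\ge2t^2G^{p-1}\ge\xi\,tG^p\ge3\eps M^- .
\]
As $(1-\eps)(1+3\eps)>1+\eps$, the estimate separates the two cases. Lemma~\ref{lem:hint} gives $\Omega(kw)$ bits, and $k=\Omega(\eps^{-p/(p+1)}n^{p/(p+1)})$.
\end{proof}

Combined with a variant of Zhang's graph~\cite{Zha26a}, the same lemma strengthens his bound for $\DI$ from bits to words.

\begin{theorem}
\label{thm:DI-two}
Every two-pass $(1+\eps,0.49)$-approximation algorithm for $\DI$ uses $\Omega(n)$ words.
\end{theorem}

\begin{proof}
Take $t=100$ and $k=\lfloor n/(4t)\rfloor$, and build the first two segments as in the preceding proof. All remaining items, at least $n/2$ of them, hold $z$. They are adjacent to every item except Bob's items in the matched block. Those $100$ items have degree $1$ on a negative input and degree $101$ on a positive input. Every other item has degree at least $n/2$, so these together contribute at most $2$. Hence $\DI\ge100$ in the first case and $\DI\le3$ in the second. Lemma~\ref{lem:hint} gives $\Omega(nw)$ bits.
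\end{proof}

\section{Concluding Remarks}

The space complexity of the diversity index and of all positive degree moments is now known up to constant factors, as a function of $n$ and $\eps$, for every constant number of passes. Some questions outside this range remain. Theorems~\ref{thm:three} and~\ref{thm:multi-lb} cover all negative moments, but we have not determined the two-pass complexity of $M_p$ for $-1<p<0$. We also do not know the optimal dependence on a small failure probability, or the exact tradeoff when the number of passes grows with $n$.

\end{document}
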